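\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{On the Failure of Parallel Tempering for the Planted Clique Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have suggested that parallel tempering finds a clique planted in
$G(n,1/2)$ in polynomial time, at sizes for which no efficient algorithm is
known. The existing lower bounds for Markov chains started from the empty
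clique do not apply, since the temperature of each replica depends on the
whole history of the search. We show that if the inverse temperatures are at
most $\frac{1}{10}\ln\log_2 n$, then parallel tempering with any polynomial
number of replicas and any swapping rule needs superpolynomial time to find a
clique of size $(1+\eps)\log_2 n$, or $\eps\log_2 n$ vertices of a planted
clique of size $n^{\alpha}$, $\alpha<1$. The same is true when the
temperatures in this range are chosen at every step by a controller who knows
the planted clique. A second theorem treats short ladders at much lower
temperatures, and includes tempered posterior distributions. Long ladders at
lower temperatures are not covered.
\end{abstract}

\section{Introduction}

Finding a large clique in the random graph $G(n,1/2)$ is a standard test for
stochastic search methods. The largest clique has about $2\log_2n$ vertices
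and a greedy search finds about $\log_2 n$, but no polynomial time algorithm
is known to find $(1+\eps)\log_2n$ \cite{kar}. If a clique of size $\kappa$ is
planted in the graph, it can be recovered efficiently when $\kappa$ is of
order $\sqrt n$ \cite{aks}, and recovery is believed to be hard for
$\kappa=o(\sqrt n)$.

The simplest Monte Carlo approach is the Metropolis process for the Gibbs
measure that gives weight $e^{\beta|C|}$ to a clique $C$. Jerrum \cite{jer}
proved that this process needs superpolynomial time from some initial state.
He asked whether the empty clique is such a state, and whether it helps to
vary the temperature. Chen, Mossel and Zadik \cite{cmz} proved failure from
the empty clique for every $\kappa=n^{\alpha}$ with $\alpha<1$, when $\beta$
does not change in time and is either $o(\log n)$ or $\omega(\log n)$. They
also treated simulated tempering with $o(\log n)$ bounded inverse
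temperatures. Lower bounds for simulated annealing on specially constructed
graphs appear in \cite{cmrw}.

In practice the preferred method for such landscapes is parallel tempering
\cite{gey,hn}, in which replicas at several temperatures evolve side by side
and exchange their configurations. Angelini \cite{ang} applied it to the
planted clique problem, and observed polynomial running times in the
conjecturally hard region for all the sizes simulated. Conductance bounds for
parallel tempering are available \cite{cai}, but they concern an unfavorable
initial state. To our knowledge it has remained open whether the algorithm,
started from empty cliques, can succeed in polynomial time.

To see where the difficulty lies, consider how one proves failure from a given
state. The cliques that lead to the target form a fraction
$\exp(-c\log^2n)$ of all cliques of their size. Hence it is enough to show
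that the law of the process has density $\exp(o(\log^2n))$ with respect to an
invariant measure. With $K$ replicas such a bound is raised to the power $K$,
while the rarity of the target is unchanged, since only one replica has to
succeed. The argument is therefore limited to short ladders. Nor can one
simply study a single replica, because its temperature is correlated with its
position.

This paper has two goals. The first is to remove the restriction on the number
of replicas. We allow an arbitrary correlation between temperature and
position, and show that no feedback rule with
$0\le\beta\le\frac1{10}\ln\log_2 n$ can lead the Metropolis process to the
target. The proof does not use an invariant measure. It decides the question
for every polynomial number of replicas at bounded inverse temperatures, and
applies equally to infinite swapping \cite{dlpd} and to adaptive forms of
annealing and simulated tempering. The second goal is to carry out the density
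argument for short ladders, for a class of weights that includes tempered
posteriors of the kind used in \cite{ang}. For a fixed number of such replicas
and a planted clique of size $n^{o(1)}$, the running time is
$n^{\Omega(\log n)}$. We do not obtain a bound for long ladders whose inverse
temperatures exceed $\frac1{10}\ln\log_2n$.

The paper is arranged in the following way. Section 2 describes the algorithm
and identifies each replica with a controlled walk. Section 3 states the
result for ladders of arbitrary length and explains the mechanism behind it.
Section 4 treats short ladders and gives two examples. The proofs are
collected in an appendix.

\section{Tempering on the cliques of a random graph}

\subsection{Model setup}

Throughout, $\log$ is to base $2$ and $L\doteq\log n$. Fix $\alpha\in[0,1)$
and a set $P\subset\{1,\ldots,n\}$ with $|P|\le n^{\alpha}$, which may be
empty. In the graph $G$ all pairs inside $P$ are edges, and the other pairs
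are edges independently with probability $1/2$. We write w.h.p.\ for events
concerning $G$ whose probability tends to one. All other probabilities refer
to the algorithm, with $G$ held fixed. For a clique $C$, let $\Gamma(C)$ be
the set of vertices outside $C$ that are adjacent to every vertex of $C$.
Given $\eps>0$, the target is the set of cliques
\[
\cT\doteq\{C:\ |C|\ge(1+\eps)L\ \text{ or }\ |C\cap P|\ge\eps L\}.
\]

A ladder consists of $K$ positive functions $w_1,\ldots,w_K$ of the clique
size. The state of parallel tempering is a vector of cliques
$(C_1,\ldots,C_K)$, all initially empty, and the associated product measure is
\[
\pi(C_1,\ldots,C_K)\doteq w_1(|C_1|)\cdots w_K(|C_K|).
\]
Each round has two stages. In the first, independently for each $j$, a vertex
$v$ is chosen uniformly. If $C'=C_j\triangle\{v\}$ is a clique, then it
replaces $C_j$ with probability $1\wedge[w_j(|C'|)/w_j(|C_j|)]$. In the second
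stage the coordinates are rearranged by a random permutation, according to a
Markov kernel that preserves $\pi$ and may depend on the round. This covers
any number of Metropolis swap attempts, in any prescribed order. It also
covers infinite swapping \cite{dlpd}, in which each rearrangement is selected
with probability proportional to its weight under $\pi$. The usual Gibbs
ladder is $w_j(k)=e^{\beta_jk}$ with $\beta_j\geq0$.

\subsection{Temperature swapped process}

As in \cite{dlpd}, we regard a swap as an exchange of temperatures between
particles that stay where they are. Each of the $K$ particles then moves by
adding or removing one vertex at a time. The algorithm reaches $\cT$ exactly
when some particle does. Let $\delta\doteq L^{-1/10}$.

\begin{definition}\label{def:walk}
A \emph{controlled walk} is a sequence of cliques $X_0=\emptyset,X_1,\ldots$,
adapted to a filtration $\{\cF_i\}$, with the following property. There are
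$\cF_{i}$-measurable numbers $u_i,d_i$ with
\[
\delta u_i\le d_i\le u_i
\]
such that, given $\cF_{i}$, the next step adds each vertex of $\Gamma(X_{i})$
with probability $u_i$ and removes each vertex of $X_{i}$ with probability
$d_i$, and no other step is possible.
\end{definition}

Suppose that the ladder is Gibbs with $0\le\beta_j\le\frac1{10}\ln L$, and
observe one particle at the rounds in which it moves. In round $t$, given the
past of the whole system, it adds each available vertex with probability $1/n$
and removes each of its vertices with probability $e^{-\beta(t)}/n$, where
$\beta(t)$ is its current inverse temperature. Now sum over the rounds up to
and including its next move. We find that $nu_i$ is the conditional expected
number of these rounds, and that $nd_i$ is the conditional expectation of the
sum of $e^{-\beta(t)}$ over them. Since $\delta\le e^{-\beta(t)}\le1$, the
particle is a controlled walk.

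\section{Ladders of arbitrary length}

The numbers $u_i$ and $d_i$ in Definition \ref{def:walk} may depend on $G$, on
$P$ and on the entire past. The following theorem states that this freedom is
of no use. Its proof is given in Section \ref{sec:proof1}.

\begin{theorem}\label{thm:main}
For every $\alpha\in[0,1)$ and $\eps>0$ there is $c>0$ such that w.h.p.\ every
controlled walk satisfies
\[
\Pr\{X_i\in\cT\text{ for some }i\le n^{c\log L}\}\le n^{-2c\log L}.
\]
\end{theorem}

A union bound over the particles gives the consequence for parallel tempering.

\begin{corollary}\label{cor:pt}
W.h.p.\ the following holds for every Gibbs ladder with $K\le n^{c\log L}$ and
$0\le\beta_j\le\frac1{10}\ln L$, and for every swapping rule. The probability
that parallel tempering reaches $\cT$ within $n^{c\log L}$ rounds is at most
$n^{-c\log L}$.
\end{corollary}

\begin{remark}
The invariance of $\pi$ is not used in the corollary, and the ladder may be
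retuned during the run. For the same range of $\beta$, the theorem also
applies to simulated annealing with any feedback rule, and to simulated
tempering with any number of levels and any adaptively learned weights.
\end{remark}

Three observations underlie the proof.

\begin{enumerate}
\item \textsc{Dense regions are few.} The walk can be attracted only by
regions of the graph that contain unusually many edges. There are only
$2^{O(L^2)}$ possible starting cliques, and each dense region is very
unlikely. So from any starting clique, all the dense regions that can be
reached in about $L\log^2L$ steps have a large intersection with one set $Q$
of polylogarithmic size. It remains to show that the walk avoids $Q$.

\item \textsc{A chosen vertex is rarely added.} Since $d_i|X_i|\le1$, a
specified vertex is added with probability at most $1/(\delta|X_i|)$. To add
many vertices of $Q$, the walk must have many of them available for a long
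time.

\item \textsc{Long availability means high density.} A vertex that remains
available is adjacent to the vertices added in the meantime. Hence a walk that
has met no dense region leaves $Q$, and a walk that has left $Q$ is not in a
dense region. This closes an induction on time.
\end{enumerate}

\section{Short ladders}

When there are few replicas we can allow much lower temperatures, and weights
that are not of Gibbs form. Let
\[
k_*\doteq\lfloor L-4\log L\rfloor,\qquad k_1\doteq\lfloor L-20\log L\rfloor,
\qquad g_j(k)\doteq n2^{-k}\,\frac{w_j(k+1)}{w_j(k)}.
\]
We assume that for some $B\ge0$ and all $j$,
\begin{align}
&g_j(k)\ge2(k+1)&&\text{for }0\le k<k_*,\label{eq:A1}\\
&g_j(k)\le e^{B},\quad w_j(k+1)\ge e^{-B}w_j(k)&&\text{for }k_1\le k\le2L.
\label{eq:A2}
\end{align}
The first condition says that small cliques tend to grow. The second limits
the free energy that a replica can release after it has grown.

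\begin{theorem}\label{thm:short}
For every $\alpha\in[0,1)$ and $\eps>0$ there is $c>0$ such that w.h.p.\ the
following holds. If a ladder satisfies (\ref{eq:A1}), (\ref{eq:A2}) and
$K(B+\log^4L)\le cL$, then the probability that parallel tempering reaches
$\cT$ within $n^{cL}$ rounds is at most $1/L$.
\end{theorem}

\begin{example}
A Gibbs ladder with $0\le\beta_j\le\beta$ satisfies both conditions with
$B=\beta+21\ln L$. Thus the algorithm fails whenever $K(\beta+\log^4L)=o(L)$.
\end{example}

\begin{example}
Suppose that each vertex is planted with prior probability $\kappa/n$. The
tempered posterior weights are then
\[
w_j(k)=\Big[\Big(\frac{\kappa}{n-\kappa}\Big)^{k}2^{k(k-1)/2}\Big]^{\beta_j},
\qquad0\le\beta_j\le1,
\]
and $g_j(k)=(n2^{-k})^{1-\beta_j}(\kappa n/(n-\kappa))^{\beta_j}$. For
$2L\le\kappa\le n/2$ both conditions hold with $B=\ln(2\kappa)+21\ln L$. Thus
the algorithm fails whenever $K(\log\kappa+\log^4L)=o(L)$. In particular, with
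$K$ fixed and $2L\le\kappa\le n^{o(1)}$ its running time is not polynomial.
\end{example}

\section{Appendix}

Decreasing $\eps$ enlarges $\cT$, and so we assume $\eps\le(1-\alpha)/10$. All
inequalities are asserted for $n$ large, depending only on $\alpha$ and
$\eps$. We will use the following standard bound, which follows from the
exponential supermartingale. If $A_i\in\cF_i$ and
$\sum_i\Pr(A_i|\cF_{i-1})\le\Lambda$ almost surely, then
\begin{equation}\label{eq:tail}
\Pr\Big\{\sum_i1_{A_i}\ge x\Big\}\le(e\Lambda/x)^x\qquad\text{for }x\ge\Lambda.
\end{equation}

\subsection{Preliminary results}

Let $M_k\doteq n^k2^{-k(k-1)/2}=\prod_{l<k}n2^{-l}$ and
$r\doteq\lceil\eps L\rceil$. Let $\cK$ be the set of cliques with $|C|\le2L$
and $|C\cap P|\le r$.

\subsubsection{Common neighborhoods}

\begin{lemma}\label{lem:deg}
W.h.p.\ every clique with $|C|\le k_*$ satisfies
$|\Gamma(C)|\ge0.9\,n2^{-|C|}$, and every $C\in\cK$ satisfies
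$|\Gamma(C)|\le2n2^{-(|C|\wedge k_*)}$.
\end{lemma}

\begin{proof}
Fix a vertex set $C$ of size $k\le k_*$, so that $n2^{-k}\ge L^4$. The number
of its common neighbors is a sum of independent indicators. The vertices
outside $P$ contribute $(1-o(1))n2^{-k}$ to the mean. If $|C\cap P|\le r$,
then those in $P$ contribute at most $n^{\alpha}2^{r-k}=o(n2^{-k})$. By
Chernoff's inequality the stated bounds fail with probability
$\exp(-\Omega(L^4))$, and there are $2^{O(L^2)}$ sets $C$. For a larger
clique, apply the upper bound to a subset of size $k_*$.
\end{proof}

\subsubsection{A barrier}

We use the gateways of Jerrum \cite{jer}, combined as in \cite{cmz} with the
overlap with $P$. Let $k_2\doteq\lceil(1+\eps/2)L\rceil$ and
$b\doteq\lfloor\eps L/3\rfloor$. Call $C\in\cK$ a \emph{gateway} if $|C|=k_2$
and some $C'\in\cK$ has $|C'|\ge k_2$ and $|C'\setminus C|=b$. Let $\cB$
consist of the gateways and of the cliques $C\in\cK$ with $|C\cap P|=r$.

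Every path from $\emptyset$ to $\cT$ meets $\cB$. Indeed, stop the path when
it first enters $\cT$. If its overlap with $P$ is then less than $r$, its last
clique of size $k_2$ is a gateway. It follows that a path from $\emptyset$
stays in $\cK$ up to and including its first visit to $\cB$.

\begin{lemma}\label{lem:count}
W.h.p.\ $\sum_{C\in\cK}1/M_{|C|}\le n$ and
$\sum_{C\in\cB}1/M_{|C|}\le2^{-\eps^2L^2/11}$.
\end{lemma}

\begin{proof}
The expected number of $k$-cliques with exactly $p\le2r$ vertices in $P$ is at
most
\[
M_k\big(n^{\alpha-1}2^{(p-1)/2}\big)^p\le M_k\,n^{-(1-\alpha)p/2}.
\]
The sum over $p$ is at most $2M_k$, and the term $p=r$ is at most
$M_k2^{-5\eps^2L^2}$. For a gateway $C$, the set $C'\setminus C$ is a clique
of size $b$ that is joined to some $k_2-b$ vertices of $C$. Treating the at
most $2r$ vertices in $P$ in the same way, we bound the expected number of
gateways by
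\[
O(1)\,M_{k_2}2^{k_2}n^b2^{-b(b-1)/2-b(k_2-b)}\le M_{k_2}2^{-\eps^2L^2/9+O(L)}.
\]
Markov's inequality completes the proof.
\end{proof}

From now on we assume that $G$ has the properties in Lemmas \ref{lem:deg} and
\ref{lem:count}.

\subsubsection{Short paths}

The next lemma applies to a controlled walk, with $K=1$. It also applies to
the particles of parallel tempering, if their updates within a round are
revealed one at a time.

\begin{lemma}\label{lem:spread}
Consider $K$ walks that start at $\emptyset$ and are updated one at a time.
Suppose that at each update, given the past, all vertices that can be added to
the updated walk are equally likely to be added. Let $H\geq1$. The probability
that, for every $j$, walk $j$ reaches $C_j$ by a path in $\cK$ with at most
$H$ moves is at most
\[
\prod_{j=1}^K\frac{L^{5H}}{M_{|C_j|\wedge k_*}}.
\]
\end{lemma}

\begin{proof}
For a path $\gamma$, let $p(\gamma)$ be the product of $1/|\Gamma(C)|$ over
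its additions, where $C$ is the clique before the addition. Fix paths
$\gamma_1,\ldots,\gamma_K$. Consider the indicator that no walk has yet
deviated from its path, multiplied by the factors $|\Gamma(C)|$ of the
additions already performed along the paths. This is a supermartingale. Hence
all the paths are followed with probability at most $\prod_jp(\gamma_j)$.

It remains to sum $p(\gamma)$ over the paths that end at a given clique $C$.
There are at most $2^{H+1}$ sequences of sizes. Fix one, and read the path
backward from $C$. An addition can be undone in at most $2L$ ways. A removal
that ends at size $k$ can be undone in at most $2n2^{-(k\wedge k_*)}$ ways,
and $2n2^{-k_*}\le4L^4$. An addition from size $k<k_*$ contributes at most
$2^k/(0.9n)$ to $p(\gamma)$. The number of steps from $k$ to $k+1$ exceeds the
number from $k+1$ to $k$ by one if $k<|C|$, and equals it otherwise. The sum
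is therefore at most $2^{H+1}(4L^4)^H/M_{|C|\wedge k_*}$.
\end{proof}

Since $M_k\le L^LM_{k\wedge k_*}$ for all $k$, Lemmas \ref{lem:count} and
\ref{lem:spread} show that for a single walk
\begin{equation}\label{eq:early}
\Pr\{\text{the walk meets }\cB\text{ within }H\text{ moves}\}
\le L^{5H+L}\,2^{-\eps^2L^2/11}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

\subsubsection{Dangerous cliques}

Define
\begin{gather*}
k_0\doteq\lceil L-L^{0.51}\rceil,\qquad
k^\sharp\doteq\lfloor L-L^{0.51}/2\rfloor,\qquad
m\doteq\lfloor L^{0.88}\rfloor,\\
W\doteq m\lceil (L\log^2L)/m\rceil,\qquad q\doteq\lceil8L^2/m^2\rceil,\qquad
N\doteq\lceil2L\rceil+q(W+m).
\end{gather*}
Then $N=O(L^{1.24}\log^2L)$, and
\begin{equation}\label{eq:param}
(W+m+N+L)(L^{0.51}+6\log L+1)=o(m^2),\qquad
\frac{m}{\delta k_0}\le2L^{-0.02}.
\end{equation}

A clique $C$ is \emph{moderate} if $k_0\le|C|\le2L$ and $|C\cap P|\le2\eps L$.
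A \emph{trail} is a sequence of moderate cliques in which consecutive terms
differ by one vertex. Its vertices are the vertices of these cliques.

\begin{definition}\label{def:crowded}
A moderate clique $D$ is \emph{crowded} if there are a trail from $D$ with at
most $m$ moves, and a set $Z$ of at most $N$ vertices not on this trail, with
the following property. Each $z\in Z$ is adjacent to every vertex of a set
$U_z$ that is the union of two (possibly equal) cliques of the trail, and
\[
\sum_{z\in Z}\big(m\wedge(|U_z|-k_0)\big)\ge3m^2.
\]
A moderate clique is \emph{dangerous} if it is crowded or belongs to $\cT$,
and it is \emph{safe} otherwise.
\end{definition}

We first show that a dangerous clique forces many edges beyond those that are
needed to reach it. In the application, $V$ and $E$ will be the vertices and
edges that have been accounted for already.

\begin{lemma}\label{lem:edges}
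Let $Q\subset V$ be vertex sets, and let $E$ be a set of pairs from $V$, each
with an endpoint in $Q$. Consider a trail that ends at a dangerous clique $D$
with $|D\cap Q|<\eps L/2$ and $|D\cap P|<\eps L$. One can extend the trail by
at most $m$ moves, and choose a set $Z$ of at most $N$ vertices, each joined
to a union $U_z$ of two cliques of the extension, so that the following holds.

Order the vertices by listing first $Q$, then $V\setminus Q$, then the other
vertices of the extended trail by first appearance, and then the rest of $Z$.
Assign to each listed vertex outside $V$ at most $k_0$ pairs joining it to
earlier vertices, and at most $k_0-\lceil3\eps L\rceil$ if it lies in $P$.
Then, among the edges inside cliques of the extended trail and the edges from
each $z\in Z$ to $U_z$, at least $m^2$ are not in $E$, not assigned, and not
inside $P$.
\end{lemma}

\begin{proof}
If $|D|\ge(1+\eps)L$, use no extension and let $Z=\emptyset$. Otherwise $D$ is
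crowded, and we use the trail and the set in Definition \ref{def:crowded},
with one modification. If fewer than $2m$ vertices of that set lie in
$Q\cup P$, delete them. The remaining set $Z$ satisfies
$\sum_z(|U_z|-k_0)\ge m^2$. If at least $2m$ lie in $Q\cup P$, let $Z$ consist
of exactly $2m$ of those.

Let $Y$ be the vertex set of the extension, including $D$, and let
$S\doteq Y\cup Z$. Let $F$ be the graph on $S$ formed by the edges inside $D$
and the cliques of the extension, and the edges from each $z$ to $U_z$. There
are no edges of $F$ inside $Z$. Each vertex of $Y\setminus D$ has at least
$k_0$ neighbors in the clique to which the extension first adds it. With
$\phi(s)\doteq\sum_{l=0}^{s-1}(l\wedge k_0)$, the number of edges of $F$ is
therefore at least
\begin{equation}\label{eq:F}
\phi(|S|)+\binom{|D|-k_0}{2}+\sum_{z\in Z}(|U_z|-k_0).
\end{equation}

Call an edge of $F$ \emph{spent} if it is in $E$, assigned, or inside $P$. For
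$x\in S$, let $s(x)$ be the number of spent edges from $x$ to earlier vertices
of $S$. By construction $|S\cap Q|\le\eps L/2+3m$ and
$|S\cap P|\le\eps L+3m$. There are three possibilities.
\begin{itemize}
\item If $x\in V$, then a spent edge to an earlier vertex ends in $Q$ or in
$P$. Hence $s(x)\le|S\cap Q|+|S\cap P|\le k_0-2m$.
\item If $x\in P\setminus V$, then
$s(x)\le k_0-\lceil3\eps L\rceil+|S\cap P|\le k_0-2m$.
\item If $x\notin V\cup P$, then $s(x)\le k_0$.
\end{itemize}
So at most $\phi(|S|)$ edges are spent. By (\ref{eq:F}), this proves the claim
when $|D|\ge(1+\eps)L$ and when $\sum_z(|U_z|-k_0)\ge m^2$.

In the remaining case $Z\subset Q\cup P$ and $|Z|=2m$. If $z\in Z$ has $l$
predecessors in $S$, of which $t$ are in $Z$, then
\[
s(z)\le(l-t)\wedge(k_0-2m)\le(l\wedge k_0)-t.
\]
Summing over $t=0,\ldots,2m-1$ shows that at most $\phi(|S|)-m(2m-1)$ edges
are spent, and the claim follows again.
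\end{proof}

\subsubsection{A small set that meets every nearby danger}

The proof of the next lemma uses the familiar device of passing to a maximal
family of nearly disjoint witnesses, as in \cite{et}.

\begin{lemma}\label{lem:guard}
W.h.p., for every moderate clique $C$ there is a vertex set $Q(C)$ with
$|Q(C)|\le N$ and the following property. If a trail from $C$ with at most $W$
moves ends at a dangerous clique $D$, then $|D\cap Q(C)|\ge\eps L/2$.
\end{lemma}

\begin{proof}
Start with $Q=V=C$, and let $E$ be the edge set of $C$. Suppose that some
trail from $C$ with at most $W$ moves ends at a dangerous $D$ with
$|D\cap Q|<\eps L/2$. We then perform one \emph{stage}. If
$|D\cap P|\ge\eps L$, we call it an overlap stage, and put $Z=\emptyset$.
Otherwise we extend the trail and choose $Z$ by Lemma \ref{lem:edges}. We add
the vertices of the trail to $Q$ and $V$, and the vertices of $Z$ to $V$ only.
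We add to $E$ the edges inside the cliques of the trail and the edges from
each $z\in Z$ to $U_z$. Every pair in $E$ still has an endpoint in $Q$. If the
procedure stops after fewer than $q$ stages, then $Q$ has the required
properties. It therefore suffices to show that w.h.p.\ no $C$ permits $q$
stages.

Suppose that $q$ stages are completed, of which $q_1$ are overlap stages. Let
$v$ and $p$ be the numbers of vertices of the final set $V\setminus C$ outside
and inside $P$. Each of these vertices, in the stage in which it enters $V$,
is joined to a moderate clique of earlier vertices. Assign to it $k_0$ of
these edges if it lies outside $P$. If it lies in $P$, assign to it
$k_0-\lceil3\eps L\rceil$ of these edges with the other endpoint outside $P$.
By Lemma \ref{lem:edges}, the final set $E$ contains at least
\begin{equation}\label{eq:edges}
k_0v+(k_0-\lceil3\eps L\rceil)p+(q-q_1)m^2
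\end{equation}
pairs that are not inside $P$. Each overlap stage adds at least $\eps L/2$
vertices of $P$ to $Q$, and so $p\ge q_1\eps L/2$.

We now count such configurations. There are at most $2^{3L^2}$ choices of $C$.
The \emph{shape} of a configuration records all the moves, the lists $Z$ and
the pairs of times that define the sets $U_z$, but not the identities of the
vertices that enter $V$. It does record whether each of them lies in $P$, and
it refers to vertices already in $V$ by their order of appearance. Since
$|V|\le(q+1)N\le L^2$, there are at most $L^{6q(W+m+N)}$ shapes. Given $C$ and
the shape, there are at most $n^{v+\alpha p}$ configurations. By
(\ref{eq:edges}), the expected number of these that are present in $G$ is at
most
\[
2^{(L^{0.51}+1)(v+p)-(1-\alpha-3\eps)Lp-(q-q_1)m^2}
\le2^{(L^{0.51}+1)q(W+m+N)-qm^2},
\]
where we used $(1-\alpha-3\eps)\eps L^2/2\ge m^2$. By (\ref{eq:param}), the
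expected total is at most $2^{3L^2-qm^2/2}\le2^{-L^2}$.
\end{proof}

To start the induction we need a variant of the same count. Let $\cA$ be the
set of cliques of size $k^\sharp$ with $|C\cap P|<\eps L$ from which some
trail with at most $W$ moves leads to a dangerous clique.

\begin{lemma}\label{lem:roots}
W.h.p.\ $|\cA|\le M_{k^\sharp}2^{-m^2/3}$.
\end{lemma}

\begin{proof}
Perform a single stage with $Q=V=E=\emptyset$, so that the vertices of $C$ are
also new. List them first, in any order. To a vertex of $C\setminus P$ with
$l$ predecessors, assign $l\wedge k_0$ edges to earlier vertices. To a vertex
of $C\cap P$ with $l$ predecessors, assign
$((l\wedge k_0)-\lceil3\eps L\rceil)^+$ edges to earlier vertices outside $P$.
Treat the vertices outside $C$ as before.

In the first moment, a vertex of $C$ with $l$ predecessors contributes a
factor of at most $n2^{-(l\wedge k_0)}$, and the product of these factors is
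at most $M_{k^\sharp}2^{L^{1.02}}$. Each other vertex contributes at most
$2^{L^{0.51}}$. For a vertex in $P$ there is an additional factor of at most
$2^{1-(1-\alpha-3\eps)L}$. Either there are at least $\eps L$ such vertices,
or Lemma \ref{lem:edges} supplies $m^2$ further edges. In both cases we gain a
factor $2^{-m^2}$. There are at most $L^{6(W+m+N+L)}$ shapes. By
(\ref{eq:param}), the expectation of $|\cA|$ is at most
$M_{k^\sharp}2^{-m^2/2}$, and Markov's inequality applies.
\end{proof}

\subsubsection{Leaving a small set}

The following estimate holds for every graph.

\begin{lemma}\label{lem:leave}
There is $c_1=c_1(\eps)>0$ such that, for every controlled walk, every $t$,
and every $\cF_t$-measurable vertex set $Q$ with $|Q|\le N$,
\[
\Pr\{X_t,\ldots,X_{t+W-1}\text{ are safe and }|X_{t+W}\cap Q|\ge\eps L/2\}
\le n^{-c_1\log L}.
\]
\end{lemma}

\begin{proof}
Stop the walk at its first clique at or after time $t$ that is not safe. Only
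moves made before this stopping are counted below. From a safe clique we have
$d_i\le1/k_0$ and $u_i\le d_i/\delta$. Hence any specified vertex is moved
with conditional probability at most $1/(\delta k_0)$. Divide the $W$ moves
into $W/m$ blocks of length $m$, and put $x\doteq\eps L/20$.

\emph{Repeated moves.} Call a move a \emph{repeat} if its vertex was moved
earlier in the same block. Each move is a repeat with conditional probability
at most $m/(\delta k_0)$. By (\ref{eq:tail}) and (\ref{eq:param}), there are
fewer than $x$ repeats in all, except with probability $L^{-x/100}$.

Consider a block that starts at time $t_0$. For $t_0\le i\le j$, let $R(i,j)$
and $A(i,j)$ be the numbers of repeats and of additions among the moves that
lead from $X_i$ to $X_j$. Then $|X_j\setminus X_i|\ge A(i,j)-R(i,j)$. Also,
when $|X_j|\ge k_0$, there are at most $A(i,j)+|X_i|-k_0$ removals among these
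moves. If $X_i$ and $X_j$ are both safe, it follows that
\begin{equation}\label{eq:ballistic}
|X_i\cup X_j|-k_0\ge\frac{j-i}{2}-R(i,j).
\end{equation}

Call a time $j\in[t_0,t_0+m)$ \emph{regular} if $R(i,j)\le(j-i)/4$ for all
$i\in[t_0,j]$. This event belongs to $\cF_j$. Each irregular $j$ is the right
endpoint of an interval $(i,j]$ with $j-i<4R(i,j)$. Choosing such intervals
greedily from the right, we cover all the irregular times by disjoint
intervals. So there are at most four times as many irregular times as repeats.

\emph{Available vertices.} The safe cliques $X_j$, $t_0\le j<t_0+m$, that
precede the stopping form a trail. We claim that, with $j$ ranging over the
regular times of this trail,
\begin{equation}\label{eq:avail}
\sum_j|Q\cap\Gamma(X_j)|\le14m^2.
\end{equation}
A vertex of the trail that lies in some $\Gamma(X_j)$ must be moved along the
trail. There are at most $m$ of these, and they contribute at most $m^2$.

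Let $Z$ be the set of the other vertices of $Q$ that contribute to the sum.
For $z\in Z$, let $i\le j$ be the first and last regular times at which $z$
can be added, and put $U_z\doteq X_i\cup X_j$. By (\ref{eq:ballistic}) and the
regularity of $j$, we have $(j-i)/4\le m\wedge(|U_z|-k_0)$. The contribution
of $z$ is thus at most $1+4(m\wedge(|U_z|-k_0))$. Since $X_{t_0}$ is not
crowded, $Z$ contributes at most $N+12m^2$. As $N\le m^2$, this proves
(\ref{eq:avail}).

By (\ref{eq:avail}), the conditional probabilities of adding a vertex of $Q$
at a regular time sum, over all the blocks, to at most
$14Wm/(\delta k_0)\le28WL^{-0.02}$. By (\ref{eq:tail}) there are fewer than
$x$ such additions, except with probability $L^{-x/100}$. Including the
irregular times, we conclude that fewer than $5x=\eps L/4$ moves add a vertex
of $Q$, except with probability $2L^{-x/100}$.

\emph{Surviving vertices.} If the walk is not stopped before time $t+W$, then
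it makes at least $(W-2L)/2\ge W/3$ removals. Fix $T\subset X_t$ with
$|T|=\lceil\eps L/4\rceil$. As long as $T$ is contained in the current clique,
a removal hits $T$ with conditional probability at least $\eps/8$. Taking a
union bound over $T$, we find that fewer than $\eps L/4$ vertices of $X_t$
escape removal, except with probability $2^{2L}(1-\eps/8)^{W/3}$.

Every vertex of $X_{t+W}\cap Q$ either escaped removal or was added after time
$t$. The lemma follows, since $L^{-x/100}=n^{-(\eps/2000)\log L}$ and
$W\ge L\log^2L$.
\end{proof}

\subsubsection{Combining the estimates}

Assume that $G$ also has the properties in Lemmas \ref{lem:guard} and
\ref{lem:roots}. Put $c\doteq c_1/4$ and $T\doteq n^{c\log L}$, and let $\tau$
be the first time at which $|X_\tau|=k^\sharp$. By Lemma \ref{lem:deg} and
$d_i\le u_i$, a move from a clique of size at most $k^\sharp$ is a removal
with conditional probability at most
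\[
\frac{L2^{k^\sharp}}{0.9\,n}\le\eta\doteq2^{-L^{0.51}/3}.
\]
We exclude five events.

\begin{enumerate}
\item $\tau>3L$. This requires at least $L-1$ removals in the first $3L$
moves, and has probability at most $2^{3L}\eta^{L-1}$.

\item The walk meets $\cB$ in its first $3L$ moves. By (\ref{eq:early}), the
probability is $2^{-\Omega(L^2)}$.

\item $X_\tau\in\cA$, and neither of the first two events occurs. By Lemmas
\ref{lem:spread} and \ref{lem:roots}, the probability is at most
$L^{15L}2^{-m^2/3}$.

\item $|X_i|<k_0$ for some $i\in[\tau,T]$. The process $(2\eta)^{|X_i|}$ is a
supermartingale while $|X_i|\le k^\sharp$. So each excursion below $k^\sharp$
falls below $k_0$ with probability at most $(2\eta)^{k^\sharp-k_0}$. The
probability of the event is at most $T2^{-L^{1.02}/10}$.

\item For some $t\le T$, the cliques $X_t,\ldots,X_{t+W-1}$ are safe and
$|X_{t+W}\cap Q(X_t)|\ge\eps L/2$. By Lemma \ref{lem:leave}, the probability
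is at most $(T+1)n^{-c_1\log L}$.
\end{enumerate}

These probabilities sum to at most $n^{-2c\log L}$. Suppose that none of the
events occurs. Then the walk does not meet $\cT$ up to time $\tau$, and
$X_\tau$ is moderate. Suppose that there is a first time $\sigma\in[\tau,T]$
at which the clique is not safe. It has size at least $k_0$, and it is either
$X_\tau$ or one move away from a safe clique. So it is moderate, and hence
dangerous.

If $\sigma\le\tau+W$, then $X_\tau\in\cA$, which was excluded. Otherwise,
Lemma \ref{lem:guard} applied to the trail $X_{\sigma-W},\ldots,X_\sigma$
shows that the fifth event occurs with $t=\sigma-W$. Thus every $X_i$ with
$\tau\le i\le T$ is safe, and none of them lies in $\cT$. This completes the
proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:short}}

\subsubsection{The burn-in period}

Let $t_0\doteq\lceil n\log^3L\rceil$ and $H\doteq21L\log^3L$. Say that a
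particle is \emph{well started} if in the first $t_0$ rounds it makes at most
$H$ moves and does not meet $\cB$, and if its size after round $t_0$ is at
least $k_1$. We show that each particle is well started except with
probability $2L^{-3}$. In the estimates that follow, the particle is stopped
when it meets $\cB$, so that its size is at most $2L$.

In each round, a particle of size $k$ loses a vertex with conditional
probability at most $k/n$. By (\ref{eq:tail}), it makes fewer than
$10L\log^3L$ removals, and so at most $H$ moves, except with probability
$2^{-L}$. By (\ref{eq:early}), it meets $\cB$ within $H$ moves with
probability $2^{-\Omega(L^2)}$.

By Lemma \ref{lem:deg} and (\ref{eq:A1}), a particle of size $k<k_*$ gains a
vertex with conditional probability at least $1.8(k+1)/n$, whichever
coordinate it occupies. Hence $\sum_{l=k+1}^{k_*}1/l$ has drift at most
$-0.8/n$ per round while $k<k_*$. The expected time to reach size $k_*$, from
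any history, is then at most $2n\log L$. Applying Markov's inequality on
consecutive blocks of $\lceil4n\log L\rceil$ rounds shows that $k_*$ is
reached by time $t_0$, except with probability $L^{-3}$.

Finally, $1.8^{-k}$ is a supermartingale while $k<k_*$. Each excursion below
$k_*$ therefore falls below $k_1$ with probability at most
$1.8^{-(k_*-k_1)}\le L^{-13}$, and we need consider at most $H$ excursions.
This proves the claim. Since $K\le cL$, for $c\le1$ all the particles are well
started except with probability $2L^{-2}$.

\subsubsection{Comparison with the invariant measure}

Normalize each $w_j$ so that $w_j(k_1)M_{k_1}=1$. This does not change the
algorithm. The ratio of consecutive terms of the sequence $w_j(k)M_k$ is
$g_j(k)$. By (\ref{eq:A1}) and (\ref{eq:A2}),
\begin{equation}\label{eq:weights}
w_j(k)M_k\le e^{2BL}\ \text{ for }k\le2L,\qquad
w_j(k)\ge e^{-2BL}/M_{k_1}\ \text{ for }k_1\le k\le2L.
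\end{equation}

For $t\ge t_0$, let $\nu_t$ be the law of the state after round $t$,
restricted to the event that all the particles are well started. There are
$K!$ ways to assign particles to coordinates, and $M_k$ is increasing for
$k\le k_*$. Lemma \ref{lem:spread} and (\ref{eq:weights}) give
\[
\nu_{t_0}\le\Lambda\pi,\qquad\Lambda\doteq K!\,L^{5HK}e^{2BLK}.
\]
Both stages of a round preserve $\pi$, and so $\nu_t\le\Lambda\pi$ for all
$t\ge t_0$.

At the first round in which some particle meets $\cB$, one coordinate lies in
$\cB$ and all of them lie in $\cK$. By Lemma \ref{lem:count} and
(\ref{eq:weights}), the $\nu_t$-measure of this set of states is at most
\[
\Lambda K\,n^{K-1}e^{2BLK}\,2^{-\eps^2L^2/11}
=2^{-\eps^2L^2/11+O(KL(B+\log^4L))}.
\]
If $c$ is small enough, then the right side is at most $n^{-2cL}$. Every path
to $\cT$ meets $\cB$. Summing over $t\le n^{cL}$, we find that $\cT$ is
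reached with probability at most $2L^{-2}+n^{-cL}\le1/L$. This completes the
proof of Theorem \ref{thm:short}. \qed

\end{document}
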